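\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defi}{Definition}

\begin{document}

\title[Completing the group of invertible ideals]{Completing the group of invertible ideals: flat extensions and the quotient $\Div(R)/\Inv(R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} Primary 13F05, 13A15, 13C20; Secondary 06F15, 06E10, 20K25.}

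\begin{abstract}
Heubo-Kwegna, Olberding and Reinhart proved that for a completely integrally closed Pr\"ufer domain $R$, the group $\Div(R)$ is the completion of $\Inv(R)$ and is realized in a faithfully flat extension of $R$. We find the exact range of this theorem: a domain has a faithfully flat pseudo-Dedekind extension if and only if it is a completely integrally closed generalized GCD domain. We then ask which abelian groups $A$ have the form $\Div(R)/\Inv(R)$. If $A$ has torsion-free rank less than $2^{\aleph_0}$, this happens exactly when $A$ is a direct sum of cyclic groups and a divisible group, and the bound on the rank is sharp. A reduced group of any size arises from a one-dimensional Pr\"ufer domain exactly when it is a direct sum of cyclic groups, and we determine which of these arise when the Jacobson radical is nonzero. For SP-domains with nonzero Jacobson radical, the quotients are precisely the free groups whose rank $\kappa$ is finite or satisfies $\kappa^{\aleph_0}=\kappa$. This answers a question of the three authors.

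\medskip
\noindent Key words: Pr\"ufer domain, generalized GCD domain, SP-domain, divisor class group, complete $\ell$-group, extremally disconnected space.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are abelian and rings are commutative domains. If $R$ is completely integrally closed, its nonzero divisorial fractional ideals form a complete lattice-ordered group ($\ell$-group) $\Div(R)$, which contains the group $\Inv(R)$ of invertible fractional ideals. We write
$$\Delta(R)=\Div(R)/\Inv(R).$$
For a B\'ezout domain this is the divisor class group. A domain is {\it pseudo-Dedekind} if all its nonzero divisorial ideals are invertible, and {\it pseudo-principal} if they are all principal \cite{AK}. It is a {\it generalized GCD domain} (G-GCD domain) if the intersection of two invertible fractional ideals is always invertible \cite{AA}. Pr\"ufer domains and GCD domains have this last property.

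Heubo-Kwegna, Olberding and Reinhart showed that when $R$ is a completely integrally closed Pr\"ufer domain, $\Div(R)$ is the completion of $\Inv(R)$, and $R$ has a faithfully flat pseudo-Dedekind B\'ezout extension $S$ with $\Inv(S)\cong\Div(R)$ \cite[Section 3]{HOR}. They also computed the completion for an {\it SP-domain} (one whose proper ideals are products of radical ideals) with Jacobson radical $J(R)\neq0$. There it is the embedding $C(X,\Z)\to C(EX,\Z)$, where $EX$ is the Gleason cover of $X=\Max(R)$ \cite[Theorems 5.1 and 5.3]{HOR}. They deduced that $\Delta(R)$ is then torsion-free, and asked whether it is free and whether it can be finitely generated and nonzero \cite[Theorem 5.6 and Remark 5.7]{HOR}.

Spirito answered the first question by proving that $\Delta(R)$ is free for every SP-domain \cite[Theorem 6.5]{Sp1}. He obtained relative versions for strongly discrete Pr\"ufer domains, and showed that $\Div(R)$ is free for bounded almost Dedekind domains; see \cite{Sp2,Sp3}. Class groups of valuation domains are computed in \cite{AFZ}, and Klawa and Thomas \cite{KT} have carried the archimedean criterion of \cite[Proposition 3.1]{HOR} over to Pr\"ufer $v$-multiplication domains.

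We strengthen the completion theorem in two ways. First, we replace the Pr\"ufer hypothesis by a necessary and sufficient one. By Theorem~\ref{flat}, a domain has a faithfully flat pseudo-Dedekind extension exactly when it is a completely integrally closed G-GCD domain. The extension can be taken pseudo-principal, with group of divisibility $\Div(R)\times\Z^{(\Lambda)}$ for some set $\Lambda$. Example~\ref{factor} shows that the second factor cannot always be omitted.

Second, and this takes most of the work, we study what the completion adds. Claborn's theorem \cite{Cla} that every group is the class group of a Dedekind domain might suggest that $\Delta(R)$ is arbitrary as well. It is not: for instance, $\Z[1/2]$ never occurs. Call a cardinal $\kappa$ {\it admissible} if it is finite or $\kappa^{\aleph_0}=\kappa$. We prove the following.
\begin{itemize}
\item[(a)] A group of torsion-free rank less than $\cc=2^{\aleph_0}$ is $\Delta(R)$ for some completely integrally closed Pr\"ufer (or G-GCD) domain if and only if it is a direct sum of cyclic groups and a divisible group (Theorem~\ref{small}). This settles the problem for all countable groups and all torsion groups.
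\item[(b)] A reduced group is $\Delta(R)$ for some one-dimensional Pr\"ufer domain if and only if it is a direct sum of cyclic groups (Theorem~\ref{reduced}).
\item[(c)] A reduced group $A$ is $\Delta(R)$ for some one-dimensional Pr\"ufer domain with $J(R)\ne0$ if and only if $A$ is the direct sum of a free group and a bounded group, and $\dim p^kA/p^{k+1}A$ is admissible for all primes $p$ and all $k\ge0$ (Theorem~\ref{jacobson}).
\item[(d)] A group is $\Delta(R)$ for some SP-domain with $J(R)\neq0$ if and only if it is free of admissible rank (Corollary~\ref{SP}).
\end{itemize}
In (d) every finite rank occurs, which answers the second question above, while rank $\aleph_0$ does not. Examples~\ref{padic} and~\ref{unbounded} show that the rank bound in (a) and the hypotheses in (b) are needed. We do not obtain a description of all the groups $\Delta(R)$ of rank at least $\cc$.

Section 2 collects the results that we quote. Section 3 constructs the flat extension. In Section 4 we describe invertible ideals by conditions at pairs of points and prove (a). Section 5 contains (b) and a stacked bases theorem for almost Dedekind domains. In Section 6 we prove a relative form of the theorems of Pierce and Koppelberg on the cardinality of Boolean algebras, and derive (c) and (d) from it.

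\section{Preliminaries and Notation}

{\bf (2.1)} {\it Groups of ideals.}
Let $R$ be completely integrally closed. We order $\Div(R)$ by reverse inclusion and often write its operation additively. Joins are intersections, and meets are divisorial closures of sums; see \cite[Section 34]{Gil}. The subgroup of principal fractional ideals is $\Prin(R)$. By the Krull--Kaplansky--Jaffard--Ohm theorem, every $\ell$-group $G$ is $\Prin(R)$ for a B\'ezout domain $R$. The value groups of a Pr\"ufer domain $R$ at its nonzero primes are the quotients of $\Inv(R)$ by its proper prime subgroups. See \cite[Section III.5]{FS} and \cite[Section 3]{HOR}.

\smallskip

{\bf (2.2)} {\it Completions.}
An $\ell$-subgroup $G$ of an $\ell$-group $H$ is {\it cofinal} if each element of $H$ lies below an element of $G$. It is {\it dense} if each $h>0$ in $H$ lies above some $g>0$ in $G$. A complete $H$ is the completion of $G$ if and only if $G$ is dense and cofinal \cite[Theorem 2.4]{CA}.

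\smallskip

{\bf (2.3)} {\it Complete $\ell$-groups.}
A {\it Stonean space} is an extremally disconnected compact Hausdorff space $E$. Disjoint open subsets of $E$ have disjoint clopen closures, and every continuous map from a dense open subset of $E$ to a compact Hausdorff space extends to $E$. Hence the continuous maps $E\to\Z\cup\{\pm\infty\}$ that are finite on a dense set form an $\ell$-group $\overline C(E,\Z)$.

{\it Every complete $\ell$-group is a cardinal product $D\times H$, where $D$ is divisible and $H$ is a convex $\ell$-subgroup of some $\overline C(E,\Z)$.} This is classical (see \cite{CA,BKW}), and we recall the reason. Call $s>0$ singular if no $t>0$ satisfies $2t\le s$. Polars of a complete $\ell$-group are cardinal summands. Let $D$ be the polar of the set of singular elements, and let $H$ be its complement. For $0\le h\in D$, the largest $t$ with $nt\le h$ satisfies $nt=h$, since otherwise $h-nt\geq nt'$ for some $t'>0$. Next take a maximal disjoint family $\{s_i\}$ of singular elements. Each interval $[0,s_i]$ is a complete Boolean algebra, and the convex $\ell$-subgroup generated by $s_i$ is the group of continuous integer-valued functions on its Stone space. If $E$ is the Stone space of $\prod_i[0,s_i]$, the formula $h=\bigvee_{i,n}(h\wedge ns_i)$ represents each $0\le h\in H$ in $\overline C(E,\Z)$. The image is convex by completeness.

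\smallskip

{\bf (2.4)} {\it Functions in $H$.}
Let $H$ be a convex $\ell$-subgroup of $\overline C(E,\Z)$. For $h\in H$ the set $\supp h=\{y:h(y)\ne0\}$ is compact and open. We denote the union of these sets by $Y$. The characteristic function $\chi_U$ of any compact open $U\subseteq Y$ lies in $H$. For each $n\geq 1$, the reduction of $h$ modulo $n$ extends continuously to $E$. Thus each $y\in Y$ gives a homomorphism
$$\rho_y:H\to\Zh=\varprojlim\Z/n\Z.$$
We have $\rho_y(h)=h(y)$ when $h(y)$ is finite, and $h\in nH$ if and only if $\rho_y(h)\in n\Zh$ for all $y$.

Given disjoint compact open sets $U_n\subseteq Y$ and a sequence $a=(a_n)$ of integers, we write $h_a$ for the element of $\overline C(E,\Z)$ that equals $a_n$ on $U_n$ and vanishes off the closure of $\bigcup U_n$. The map $a\mapsto h_a$ is additive. If a single $u\in H$ satisfies $|a_n|\le u$ on $U_n$ for all $n$, then $h_a\in H$.

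Finally, a sequence of pairwise disjoint sets $\{y_n,z_n\}\subseteq E$, where $y_n=z_n$ is allowed, has a subsequence with pairwise disjoint clopen neighborhoods. Indeed, let $y,z$ be the limits of $y_n,z_n$ along a free ultrafilter. Discard the sets containing $y$ or $z$, and choose the terms and their neighborhoods one at a time, always avoiding $y$ and $z$.

\smallskip

{\bf (2.5)} {\it Abelian groups and Boolean algebras.}
``Rank'' means torsion-free rank, and a group is {\it $\Sigma$-cyclic} if it is a direct sum of cyclic groups. Bounded groups are $\Sigma$-cyclic, and so are subgroups of $\Sigma$-cyclic groups \cite[Sections 17 and 18]{Fu}. By N\"obeling's theorem \cite{Nob}, the bounded integer-valued functions on any set form a free group. We write $B$ for the group of bounded integer sequences. The group $B/\Z^{(\N)}$ is torsion-free of cardinality $\cc$, so it has rank $\cc$.

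Koppelberg \cite{Kop}, extending results of Pierce \cite{Pie} and of Comfort and Hager \cite{CH}, proved that a homomorphic image of a $\sigma$-complete Boolean algebra has admissible cardinality. In particular, a closed subspace of a Stonean space has an admissible number of clopen subsets.

\section{Completely integrally closed G-GCD domains}

The first step is to see that the argument of \cite[Proposition 3.1]{HOR} needs only the G-GCD property.

\begin{prop}\label{completion}
Let $R$ be a completely integrally closed G-GCD domain. Then $\Inv(R)$ is an $\ell$-subgroup of $\Div(R)$, its completion is $\Div(R)$, and every divisorial fractional ideal is flat.
\end{prop}

\begin{proof}
The subgroup $\Inv(R)$ is closed under joins, hence also under meets. It is cofinal because a nonzero fractional ideal contains a nonzero principal one. If $I\subsetneq R$ is divisorial, there is a principal fractional ideal $qR$ containing $I$ but not $R$. Then $I\subseteq R\cap qR\subsetneq R$, which proves density. Lastly, a divisorial ideal is the directed union of the divisorial closures of its nonzero finitely generated submodules. These closures are finite meets of principal ideals, so they are invertible, and their union is flat.
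\end{proof}

The ring in the next proof is modeled on the Cox ring of a normal variety, whose factoriality is well known; see \cite[Chapter 1]{ADHL}.

\begin{thm}\label{flat}
For a domain $R$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $R$ is a completely integrally closed G-GCD domain.
\item[(2)] $R$ has a faithfully flat pseudo-principal extension $S$.
\item[(3)] $R$ has a faithfully flat pseudo-Dedekind extension.
\end{itemize}
In {\rm(2)} one can arrange that $R$ is a direct summand of the $R$-module $S$, and that there is an isomorphism of $\ell$-groups $\Inv(S)\cong\Div(R)\times\Z^{(\Lambda)}$ taking $IS$ to $(I,0)$ for every $I\in\Inv(R)$.
\end{thm}

\begin{proof}
Let $K$ be the quotient field of $R$.

(1) $\Rightarrow$ (2) Let $F$ be the free group on the set $\Div(R)$, and let $\delta:F\to\Div(R)$ be the canonical surjection. The group ring $K[F]$ is a Laurent polynomial ring, so it is factorial, and $\Prin(K[F])\cong\Z^{(\Lambda)}$ for some set $\Lambda$. Let $L$ be its quotient field. Put $v(a)=aR$ for $a\in K^\times$, and for a nonzero element of $K[F]$ put
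$$w\Big(\sum_f a_fT^f\Big)=\bigwedge_{a_f\ne0}\big(v(a_f)+\delta(f)\big).$$
If $\pi$ is an $\ell$-homomorphism from $\Div(R)$ to a totally ordered group, then $\pi v$ is a valuation and $\pi w$ is a monomial extension of it. Such maps $\pi$ separate the elements of $\Div(R)$. Hence $w(\varphi\psi)=w(\varphi)+w(\psi)$, and $w$ extends to a homomorphism on $L^\times$. Define
$$S=\{0\}\cup\{\varphi\in K[F]:w(\varphi)\ge0\}=\bigoplus_{f\in F}I_fT^f,$$
where $I_f$ is the divisorial ideal $-\delta(f)$. This is a ring with quotient field $L$. It is flat over $R$ by Proposition~\ref{completion}, and it has $I_0=R$ as a summand, so it is faithfully flat.

The homomorphism $L^\times\to\Div(R)\times\Prin(K[F])$ given by $\varphi\mapsto(w(\varphi),\varphi K[F])$ is onto, because multiplying by monomials $T^f$ adjusts the first coordinate freely and fixes the second. The preimage of the positive cone is $S\setminus\{0\}$. Therefore $\Prin(S)\cong\Div(R)\times\Z^{(\Lambda)}$ is a complete $\ell$-group. It follows that a nonzero intersection of principal fractional ideals of $S$ is principal, so $S$ is pseudo-principal. If $I=(a_1,\dots,a_n)R$ is invertible, with all $a_i\ne0$, then $IS$ is the meet of the $a_iS$ and corresponds to $(I,0)$.

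(2) $\Rightarrow$ (3) This is immediate.

(3) $\Rightarrow$ (1) Let $S$ be such an extension. It is completely integrally closed, and hence so is $R=S\cap K$. For $I,J\in\Inv(R)$, flatness gives $(I\cap J)\otimes_RS\cong IS\cap JS$. This ideal is divisorial, hence invertible. By faithfully flat descent, $I\cap J$ is invertible.
\end{proof}

\begin{rem}
The overring $S'=\{0\}\cup\{\varphi\in L^\times:w(\varphi)\ge0\}$ has group of divisibility $\Div(R)$. It is a B\'ezout domain: if $0\ne f\in\ker\delta$ and $\varphi,\psi\in K[F]$ are nonzero, then $w(\varphi+T^{nf}\psi)=w(\varphi)\wedge w(\psi)$ for large $n$. When $R$ is Pr\"ufer, $S'$ is flat over $R$ and every proper finitely generated ideal stays proper in $S'$. This recovers the extension theorem of \cite{HOR}.
\end{rem}

For general G-GCD domains, the factor $\Z^{(\Lambda)}$ cannot be removed without losing faithful flatness.

\begin{ex}\label{factor}
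Let $A=\mathbb C[[x,y]]$, with maximal ideal $\m$ and quotient field $K$. Extend the $2$-adic valuation of $\Q$ to a valuation $v$ of $K$ by taking the Gauss extension on a transcendence basis and then an algebraic extension. Then $v(K^\times)=v(\mathbb C^\times)=\Q$. The ring $R=\{a\in A:v(a)\ge0\}$ satisfies $R[1/2]=A$ and $\Prin(R)\cong\Prin(A)\times\Q$. Thus it is a completely integrally closed GCD domain with $\Div(R)\cong\Prin(A)\times\mathbb R$.

Suppose that a faithfully flat extension $S$ admits an isomorphism of ordered groups $\Inv(S)\to\Div(R)$ taking $aS$ to $aR$ for $a\in K^\times$. For each nonzero $t\in S$ there are then $a\in R$ and $n$ such that $2^nt/a$ and $2^na/t$ lie in $S$. So $A'=S[1/2]$ is faithfully flat over $A$, and each of its elements is a unit times an element of $A$. In particular $A'$ is local with maximal ideal $\m A'$.

Let $t\in A'$, and write $x+ty=\varepsilon a$ with $\varepsilon$ a unit and $a\in\m$. By flatness, $x,y$ is a basis of $\m A'/\m^2A'$ over $A'/\m A'$. Comparing coefficients shows that the residue of $t$ lies in $\mathbb C$. Hence $A'=A+\m^nA'$ for all $n$. Since $A$ is complete and $\m^nA'\cap A=\m^n$, there is $b\in A$ with $t-b\in\bigcap_n\m^nA'$. But $t-b$ is a unit times an element of $A$, so $t=b$. Thus $S\subseteq K$, and $S=R$. This contradicts $\Inv(R)\ne\Div(R)$.
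\end{ex}

\section{Quotients of rank less than the continuum}

Let $R$ be a completely integrally closed G-GCD domain, and write $\Div(R)=D\times H$ as in (2.3). The projection $G$ of $\Inv(R)$ to $H$ is a cofinal $\ell$-subgroup. The kernel of $\Delta(R)\to H/G$ is the image $D'$ of $D$, which is divisible. Hence
\begin{equation}\label{split}
\Delta(R)\cong D'\oplus H/G.
\end{equation}
We therefore study an arbitrary cofinal $\ell$-subgroup $G$ of a group $H$ as in (2.4).

\begin{defi}
For $y\in Y$ let $P_y=\{g\in G:g(y)=0\}$, a proper convex $\ell$-subgroup of $G$. Points $y,z\in Y$, possibly equal, are {\it linked} if $P_y+P_z\ne G$. A subset of $Y$ is {\it saturated} if it contains every point linked to one of its points. The point $y$ is {\it finite} if $h(y)$ is finite for all $h\in H$.
\end{defi}

If $y$ is finite, then $\{g(y):g\in G\}=d(y)\Z$ for an integer $d(y)\ge1$, and $P_y$ is a maximal convex $\ell$-subgroup. So finite points $y,z$ are linked exactly when $P_y=P_z$. This is an equivalence relation on the finite points, and the restriction of $G$ to a class is generated by the restriction of $d$. In particular, for linked finite points the homomorphism
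$$\varphi_{yz}:H\to\Z,\qquad \varphi_{yz}(h)=d(z)h(y)-d(y)h(z),$$
vanishes on $G$.

We say that $g$ and $h$ {\it agree at $y$} if $(g-h)(y)=0$. They then coincide near $y$. The following lemma is proved by the usual argument for the lattice form of the Stone--Weierstrass theorem.

\begin{lem}\label{two}
Let $h\in H$. If for each linked pair $y,z$ some element of $G$ agrees with $h$ at both points, then $h\in G$. In particular, $\sum_i g_i\chi_{U_i}\in G$ whenever $g_1,\dots,g_r\in G$ and $U_1,\dots,U_r$ are disjoint saturated compact open sets.
\end{lem}

\begin{proof}
Suppose $y,z$ are not linked, and choose $g,g'\in G$ agreeing with $h$ at $y$ and at $z$, respectively. Write $g-g'=p+p'$ with $p\in P_y$ and $p'\in P_z$. Then $g-p$ agrees with $h$ at both points. So for all $y,z\in Y$ there is $g_{yz}\in G$ agreeing with $h$ at $y$ and $z$.

Take $u\in G$ with $|h|\le u$, and let $K=\supp u$, which we may assume nonempty. For $y\in K$, compactness gives a finite join $g_y$ of elements $g_{yz}$ such that $g_y\ge h$ on $K$, and $g_y=h$ near $y$. A finite meet $g$ of the $g_y$ then equals $h$ on $K$. Hence $h=(g\wedge u)\vee(-u)\in G$. For the last assertion, note that a linked pair lies in a single $U_i$ or outside all of them.
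\end{proof}

\begin{prop}\label{bounded}
Suppose that every point of $Y$ is finite.
\begin{itemize}
\item[(1)] $H/G$ is $\Sigma$-cyclic. If $Y$ is compact, its torsion subgroup is bounded.
\item[(2)] Every proper prime subgroup of $G$ has the form $P_y$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Consider the homomorphism
\begin{equation}\label{Psi}
\Psi(h)=\Big(\big(\varphi_{yz}(h)\big)_{y\neq z\text{ linked}},\ \big(\rho_y(h)\bmod d(y)\big)_{y\in Y}\Big).
\end{equation}
By Lemma~\ref{two}, its kernel is $G$. Given $h$, choose $u\in G$ with $|h|\le u$. The function $u$ is bounded, say by $N$. Its support is saturated, and $d\le N$ there. Thus $|\varphi_{yz}(h)|\le2N^2$ for all linked pairs, and $h(y)=0$ whenever $d(y)>N$. So the first component of $\Psi$ takes values in a group of bounded integer-valued functions, and the second takes values in $\bigoplus_{m\ge1}(\Z/m\Z)^{d^{-1}(m)}$. By (2.5), the image of $\Psi$ is $\Sigma$-cyclic. If $Y$ is compact, some $u\in G$ is positive everywhere, so $d$ is bounded.

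(2) Let $P$ be a proper prime subgroup, and choose $0\le u\in G\setminus P$. The elements of $P$ have a common zero $y\in\supp u$, since otherwise compactness would give an element of $P$ above $u$. So $P\subseteq P_y$. If $0\le g\in P_y$, then $g\wedge((u-ng)\vee0)=0$ for large $n$. The second term is not in $P_y$, and hence $g\in P$.
\end{proof}

When $H$ has unbounded functions, a bound on the rank allows us to use the same map $\Psi$.

\begin{prop}\label{rank}
If $H/G$ has rank less than $\cc$, it is the direct sum of a divisible group and a $\Sigma$-cyclic group.
\end{prop}

\begin{proof}
Let $T$ be the set of points linked to some other point. We establish three claims.

\smallskip
\textsc{Claim 1:} Every point of $T$ is finite.
\smallskip

Suppose $y\ne z$ are linked and $y$ is not finite. By cofinality there is $0\le u\in G$ with $u(y)=\infty$ and $u\notin P_y+P_z$. In particular $z\in\supp u$. Let $H_u$ consist of the $h\in H$ with $|h|\le nu$ for some $n$. For $h\in H_u$, the ratio $h/u$ extends to a continuous real function $r(h)$ on $\supp u$. Put $\theta(h)=r(h)(y)-r(h)(z)$. If $V$ is a clopen set containing $y$ but not $z$, then $\theta(\lfloor tu\rfloor\chi_V)=t$ for every real $t$. So $\theta:H_u\to\mathbb R$ is a surjective homomorphism.

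By the rank hypothesis, $\theta(g)\neq0$ for some $g\in G\cap H_u$. After changing sign, we have $r(g)(y)<a/b<r(g)(z)$ for integers $a$ and $b>0$. For large $n$, the element
$$f=\big(n(bg-au)\vee0\big)\wedge u$$
of $G$ vanishes near $y$ and equals $u$ near $z$. Then $u=f+(u-f)\in P_y+P_z$, a contradiction.

\smallskip
It follows that $\supp u$ is saturated for every $u\in G$. Every compact subset of $Y$ lies in a set of this form.

\smallskip
\textsc{Claim 2:} For $u\in G$, the set $T\cap\supp u$ is finite.
\smallskip

Otherwise $\supp u$ contains infinitely many disjoint pairs $\{y_n,z_n\}$ of distinct linked points. By (2.4) we may assume that they have disjoint clopen neighborhoods $V_n\subseteq\supp u$. Choose clopen $U_n\subseteq V_n$ containing $y_n$ but not $z_n$. For $a\in B$ we have $h_a\in H$ and $\varphi_{y_nz_n}(h_a)=d(z_n)a_n$. Thus $B$ embeds in $H/G$, which is impossible.

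\smallskip
\textsc{Claim 3:} For each $y\in Y$, the closure of $\rho_y(G)$ is $d(y)\Zh$ for an integer $d(y)\ge1$, and $d$ is bounded on compact open sets.
\smallskip

At finite points this agrees with the earlier definition of $d$. Suppose $0\le u\in H$ and $u(y)=\infty$. Given $\zeta\in\Zh$, define $h$ on the set where $k!\le u<(k+1)!$ to be the least nonnegative residue of $\zeta$ modulo $k!$, and let $h=0$ where $u=0$. Then $0\le h\le u$ and $\rho_y(h)=\zeta$. So $H/G$ maps onto $\Zh/\overline{\rho_y(G)}$. This group is a product, over the primes $p$, of groups $\Z/p^k\Z$ or $\Z_p$. Such a product has rank $\cc$ unless it is finite. This proves the first assertion.

If $d$ is unbounded on a compact open set $K$, then by (2.4) there are points $y_n$ with $d(y_n)\to\infty$ and with disjoint clopen neighborhoods $U_n\subseteq K$. If $a\in B$ and $h_a\in G$, then $d(y_n)$ divides $a_n$ for all $n$, so $a\in\Z^{(\N)}$. Thus a subgroup of $H/G$ maps onto $B/\Z^{(\N)}$, again a contradiction.

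\smallskip
By the three claims, \eqref{Psi} defines a homomorphism
$$\Psi:H\to\bigoplus_{y\ne z\text{ linked}}\Z\ \oplus\ \bigoplus_{m\ge1}(\Z/m\Z)^{d^{-1}(m)}.$$
Its kernel $L$ contains $G$, and $H/L$ is $\Sigma$-cyclic by (2.5). It remains to show that $L/G$ is divisible.

Let $h\in L$ and $n\geq1$. Choose $u\in G$ with $|h|\le u$, put $K=\supp u$, and let $N\ge1$ be a common multiple of the values of $d$ on $K$. On each of the finitely many classes in $T\cap K$, the function $h$ agrees with an element of $G$. Near each point of $K\setminus T$, it is congruent modulo $nN$ to an element of $G$, by Claim 3. We can therefore partition $K$ into saturated clopen sets $U_1,\dots,U_r$ and choose $g_i\in G$ such that $g_i\equiv h\pmod{nN}$ on $U_i$ and $g_i=h$ on $U_i\cap T$. By Lemma~\ref{two}, $g=\sum g_i\chi_{U_i}$ lies in $G$. Now $h-g=nNh'$, where $h'\in H$ is supported in $K$ and vanishes on $T$. Hence $Nh'\in L$ and $h\in G+nL$.
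\end{proof}

The next lemma supplies the rings needed for the converses.

\begin{lem}\label{realize}
Let $E$ be a nonempty Stonean space, and let $G$ be a dense cofinal $\ell$-subgroup of $C(E,\Z)$. There is a B\'ezout almost Dedekind domain $R$ with $J(R)\ne0$ and $\Delta(R)\cong C(E,\Z)/G$. If the constant function $1$ lies in $G$, then $R$ is an SP-domain.
\end{lem}

\begin{proof}
Choose a B\'ezout domain $R$ with $\Prin(R)=G$. By Proposition~\ref{bounded}(2), its value groups at nonzero primes are the groups $G/P_y\cong\Z$. An element of $R$ whose divisor is positive on all of $E$ lies in $J(R)$. By (2.2) and Proposition~\ref{completion}, $\Div(R)=C(E,\Z)$. If $1\in G$, then $G$ contains the characteristic function $((g-n+1)\vee0)\wedge1$ of the set where $g\ge n$, for each $g\in G$ and $n\in\Z$. So $G\cong C(X,\Z)$ for a Boolean space $X$, and $R$ is an SP-domain by \cite[Theorem 5.1]{HOR}.
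\end{proof}

\begin{ex}\label{cyclic}
Let $y,z$ be distinct points of $\beta\N\setminus\N$, and let $m\ge1$. The $\ell$-subgroups $\{h:m\mid h(y)\}$ and $\{h:h(y)=h(z)\}$ of $C(\beta\N,\Z)$ are dense and cofinal. The quotients are $\Z/m\Z$ and $\Z$, and the second subgroup contains $1$.
\end{ex}

\begin{thm}\label{small}
For a group $A$ of rank less than $\cc$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $A\cong\Delta(R)$ for a one-dimensional B\'ezout domain $R$.
\item[(2)] $A\cong\Delta(R)$ for a completely integrally closed Pr\"ufer domain $R$.
\item[(3)] $A\cong\Delta(R)$ for a completely integrally closed G-GCD domain $R$.
\item[(4)] $A$ is the direct sum of a divisible group and a $\Sigma$-cyclic group.
\end{itemize}
The implication {\rm(4)} $\Rightarrow$ {\rm(1)} holds in every rank, and $R$ can be taken almost Dedekind when $A$ is $\Sigma$-cyclic.
\end{thm}

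\begin{proof}
Clearly (1) $\Rightarrow$ (2) $\Rightarrow$ (3), and (3) $\Rightarrow$ (4) follows from \eqref{split} and Proposition~\ref{rank}.

(4) $\Rightarrow$ (1) Write $A=\bigoplus_iA_i$ over a nonempty index set, with each $A_i$ cyclic or countable and divisible. If $A_i$ is cyclic, take $G_i\subseteq H_i$ with quotient $A_i$ from Example~\ref{cyclic}. Otherwise let $H_i=\mathbb R$, and let $G_i$ be the kernel of a surjective homomorphism $\mathbb R\to A_i$. This kernel is uncountable, hence dense. The cardinal sum $\bigoplus H_i$ is the completion of $\bigoplus G_i$. Every nonzero totally ordered quotient of $\bigoplus G_i$ is a quotient of a single $G_i$. So a B\'ezout domain with group of divisibility $\bigoplus G_i$ has the required properties.
\end{proof}

\begin{ex}\label{padic}
The theorem fails in rank $\cc$. Fix a prime $p$ and a free ultrafilter on $\N$. Taking $p$-adic limits along the ultrafilter gives a surjection $\Z^\N\to\Z_p$. Its kernel $G$ is an $\ell$-subgroup, since $g\vee g'$ coincides with $g$ or with $g'$ on a member of the ultrafilter. It contains $\Z^{(\N)}$ and every sequence $(p^na_n)$, so it is dense and cofinal. Hence $\Delta(R)\cong\Z_p$ for some completely integrally closed B\'ezout domain $R$. This group is reduced and is not $\Sigma$-cyclic.
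\end{ex}

\section{One-dimensional Pr\"ufer domains}

In dimension one, a reduced quotient forces all the functions in $H$ to be bounded, whatever its rank. We keep the notation of \eqref{split}.

\begin{thm}\label{reduced}
Let $R$ be a one-dimensional Pr\"ufer domain with $\Delta(R)$ reduced. Then every point of $Y$ is finite, and $\Delta(R)\cong H/G$ is $\Sigma$-cyclic. Conversely, every $\Sigma$-cyclic group arises in this way.
\end{thm}

\begin{proof}
Suppose $0\le u\in H$ is unbounded. Then $u$ takes distinct finite values $m_n\ge n\cdot n!$. Since $\Inv(R)$ is dense in $\Div(R)$, there are nonempty clopen sets $U_n\subseteq u^{-1}(m_n)$ with $\chi_{U_n}\in\Inv(R)$.

Let $M$ be the group of integer sequences $a$ such that $a_n/(n\cdot n!)$ is bounded and every positive integer divides all but finitely many $a_n$. The group $M/\Z^{(\N)}$ is divisible, and $a\mapsto h_a$ induces a homomorphism from it to $\Delta(R)$. This homomorphism must be zero. In particular, the sequences $(n!)$ and $(n\cdot n!)$ give invertible ideals $I$ and $J$ of $R$.

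The ideal $I^k+J$ is the meet of $I^k$ and $J$, so it has value $\min\{k,n\}\cdot n!$ on $U_n$. These ideals are therefore distinct for distinct $k$. But $R/J$ is zero-dimensional, and the powers of a finitely generated ideal in a zero-dimensional ring are eventually constant. This contradiction shows that every point is finite. The remaining assertions follow from \eqref{split}, Proposition~\ref{bounded} and Theorem~\ref{small}.
\end{proof}

Following Spirito (see \cite{Sp3}), call an almost Dedekind domain {\it bounded} if each nonzero $a\in R$ has bounded values $v_M(a)$, where $v_M$ runs through the normalized valuations at the maximal ideals. He proved that $\Div(R)$ is free for these rings. We show that the basis can be adapted to $\Inv(R)$, and that this characterizes them. We use the theorem of Cohen and Gluck \cite{CG}: if a quotient $H/G$ of a free group is $\Sigma$-cyclic, then $H$ has a basis $\{e_i\}$ with $G=\bigoplus\Z n_ie_i$ for suitable integers $n_i\ge0$.

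\begin{cor}\label{stacked}
For an almost Dedekind domain $R$ that is not a field, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $R$ is bounded.
\item[(2)] $\Div(R)$ has a basis $\{e_i\}$ with $\Inv(R)=\bigoplus\Z n_ie_i$ for some $n_i\ge0$.
\item[(3)] $\Delta(R)$ is $\Sigma$-cyclic.
\item[(4)] $\Delta(R)$ is reduced.
\end{itemize}
\end{cor}

\begin{proof}
(1) $\Rightarrow$ (2) Let $0\le h\in\Div(R)$. Choose $a\in R$ with $h\le aR$, and choose $n$ larger than all the $v_M(a)$. No proper invertible ideal $I$ has $a\in I^n$. By density, no $t>0$ in $\Div(R)$ satisfies $nt\le h$. Hence $D=0$ and every function in $H$ is bounded. So $\Div(R)=H$ is free, and Proposition~\ref{bounded} and the theorem of Cohen and Gluck apply.

The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are clear.

(4) $\Rightarrow$ (1) The divisible group $D$ lies in $\Inv(R)$, which embeds in $\Z^{\Max(R)}$. So $D=0$ and $G=\Inv(R)$. By Theorem~\ref{reduced} and Proposition~\ref{bounded}(2), the functions in $G$ are bounded, and each $v_M$ has the form $g\mapsto g(y)/d(y)$.
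\end{proof}

\begin{ex}\label{unbounded}
If $\Delta(R)$ is not reduced, its reduced part need not be $\Sigma$-cyclic, even for an almost Dedekind domain with $J(R)\ne0$. Let $u(n)=n$ for $n\ge1$, and let $G=\Z^{(\N)}+\Z u\subseteq\Z^\N$. The nonzero totally ordered quotients of $G$ are given by the coordinates and by the coefficient of $u$. So $G=\Prin(R)$ for a B\'ezout domain of the stated kind. Its completion is the group $H$ of sequences $h$ with $h/u$ bounded.

Every element of the $\Z$-adic completion of $H/\Z^{(\N)}$ has the form $\sum_{k\geq1}k!\,b_k$ with $0\le b_k(n)\le k$. It is the image of the sequence $h(n)=\sum_{(k+1)!\le n}k!\,b_k(n)\le n$. A torsion-free group mapping onto its $\Z$-adic completion is algebraically compact, so the quotient $H/G$ is cotorsion. It is also torsion-free, and it is not divisible because $\chi_{4\N}\notin G+2H$. Hence it has some $\Z_p$ as a summand; see \cite[Sections 39, 40 and 54]{Fu}.
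\end{ex}

\section{Domains with nonzero Jacobson radical}

When $J(R)\ne0$, compactness restricts the number of cyclic summands of $\Delta(R)$. For the next two results, $Y$ is a Stonean space, $G$ is a cofinal $\ell$-subgroup of $H=C(Y,\Z)$, and $p$ is a prime. Let $C=C(Y,\mathbb F_p)$, let $W$ be the image of $G$ in $C$, and put
$$Q=C/W=H/(G+pH).$$
An {\it equation} is a nonzero functional $f\mapsto af(y)+bf(z)$ on $C$ that vanishes on $W$. Its {\it support} is the set of one or two points on which it depends.

\begin{lem}\label{equations}
Let $Z\subseteq Y$ be closed. If $f\in C$ satisfies all equations supported in $Z$, then $f$ coincides on $Z$ with an element of $W$.
\end{lem}

\begin{proof}
Let $c$ be a class of linked points. If $y\in c$ and $p\mid d(y)$, evaluation at $y$ is an equation. If $y,z\in c$ are distinct and $p\nmid d(y)d(z)$, the reduction of $\varphi_{yz}$ is an equation. Hence $f$ is a multiple of $d$ modulo $p$ on $c\cap Z$, and some $g_c\in G$ reduces to $f$ on $c\cap Z$.

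The points of $Z$ where $g_c$ does not reduce to $f$ form a compact set disjoint from $c$. For each $z\notin c$, some element of $G$ vanishes at $z$ but not on $c$, and its support is saturated and clopen. So $c$ has a saturated clopen neighborhood that avoids this compact set. Finitely many of these neighborhoods cover $Y$. Make them disjoint, and patch the corresponding $g_c$ by Lemma~\ref{two}.
\end{proof}

The next proposition implies, for example, that the index of any subalgebra of a complete Boolean algebra, as a subgroup under symmetric difference, is admissible. The choice of $\lambda$ and the final count with an almost disjoint family are familiar from the absolute case; see \cite{CH,Kop} and \cite[Section 12]{KopH}.

\begin{prop}\label{cardinal}
The cardinality of $Q$, and hence its dimension over $\mathbb F_p$, is admissible.
\end{prop}

\begin{proof}
Suppose $\kappa=|Q|$ is infinite and $\kappa^{\aleph_0}>\kappa$. Let $\lambda\le\kappa$ be the least infinite cardinal with $\lambda^{\aleph_0}>\kappa$. Every admissible cardinal that is at most $\kappa$ is less than $\lambda$. In particular, $\mu^{\aleph_0}<\lambda$ for infinite $\mu<\lambda$. If $\lambda$ had uncountable cofinality, this would give $\lambda^{\aleph_0}=\lambda\le\kappa$. So there are cardinals $\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$.

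For a clopen set $U$, let $C_U$ be the space of functions in $C$ vanishing off $U$, and let $s(U)$ be the cardinality of its image in $Q$. Put $Q_U=C_U/\chi_UW$, which is a quotient of that image. The function $s$ is monotone, and $s(U\cup V)\le s(U)s(V)$.

\smallskip
\textsc{Claim 1:} If $s(U)\ge\lambda$, then $|Q_U|\ge\lambda$.
\smallskip

Consider the equations having one support point in $U$ and the other outside $U$. Let $F\subseteq U$ be the closure of the set of their support points in $U$. Every element of $C_U\cap W$ vanishes on $F$, and restriction $C_U\to C(F,\mathbb F_p)$ is onto. Thus $|C(F,\mathbb F_p)|\le\kappa$, and Koppelberg's theorem gives $|C(F,\mathbb F_p)|<\lambda$. An element of $\chi_UW$ that vanishes on $F$ satisfies every equation, so it lies in $W$ by Lemma~\ref{equations}. Therefore $s(U)\le|Q_U|\cdot|C(F,\mathbb F_p)|$, and the claim follows.

\smallskip
\textsc{Claim 2:} There are a point $y$, a clopen neighborhood $U$ of $y$ and a cardinal $\mu<\lambda$ such that $|Q_U|\ge\lambda$, while $s(V)\le\mu$ for every clopen $V\subseteq U\setminus\{y\}$.
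\smallskip

By compactness, there is a point $y$ all of whose clopen neighborhoods $U$ satisfy $s(U)\ge\lambda$, and hence $|Q_U|\ge\lambda$. If no pair $U,\mu$ works, we can choose recursively disjoint clopen sets $V_n$, not containing $y$, with $s(V_n)\ge\lambda_n$. Split the indices into infinitely many infinite sets $N_i$, and let $U_i$ be the closure of $\bigcup_{n\in N_i}V_n$. The $U_i$ are disjoint clopen sets with $s(U_i)\ge\lambda$. Since $Y$ is Stonean, restriction $Q\to\prod_iQ_{U_i}$ is onto. Claim 1 now gives $\kappa\ge\lambda^{\aleph_0}$, a contradiction.

\smallskip
\textsc{Claim 3:} There are equations $\varphi_\alpha$ and clopen sets $V_\alpha\subseteq U\setminus\{y\}$, for $\alpha<\lambda$, such that
$$\emptyset\ne(\supp\varphi_\alpha)\setminus\{y\}\subseteq V_\alpha\qquad\text{and}\qquad V_\beta\cap\supp\varphi_\alpha=\emptyset\quad(\beta<\alpha).$$

At stage $\alpha$, let $Z=U\setminus\bigcup_{\beta<\alpha}V_\beta$. Suppose every equation supported in $Z$ has support $\{y\}$. By Lemma~\ref{equations}, each $f\in C_U$ with $f(y)=0$ then coincides on $Z$ with some $w\in W$. The support of $f-\chi_Uw$ is covered by finitely many $V_\beta$. So $Q_U$ is spanned by the images of $\chi_U$ and of the spaces $C_{V_\beta}$. These amount to at most $1+|\alpha|\mu<\lambda$ elements, contrary to $|Q_U|\ge\lambda$. Hence some equation $\varphi_\alpha$ supported in $Z$ has a support point other than $y$. Take for $V_\alpha$ any clopen subset of $U\setminus\{y\}$ containing $(\supp\varphi_\alpha)\setminus\{y\}$.

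\smallskip
For $f\in C_U$ with $f(y)=0$, put $N(f)=\{\alpha<\lambda:\varphi_\alpha(f)\ne0\}$. This set depends only on the image of $f$ in $Q$, so there are at most $\kappa$ such sets.

\smallskip
\textsc{Claim 4:} Each $N(f)$ has at most $\mu$ elements, and every infinite subset of $\lambda$ has infinite intersection with some $N(f)$.
\smallskip

For $\alpha\in N(f)$, let $f_\alpha=f\chi_{V_\alpha}$. Then $\varphi_\alpha(f_\alpha)\ne0$, while $\varphi_\alpha(f_\beta)=0$ for $\beta<\alpha$. So the $f_\alpha$ have distinct images in $Q$, and $|N(f)|\le s(\supp f)\le\mu$.

Now let $\alpha_0<\alpha_1<\cdots$ be given. The clopen sets $V_n'=V_{\alpha_n}\setminus\bigcup_{m<n}V_{\alpha_m}$ are disjoint, and $V'_n$ contains $(\supp\varphi_{\alpha_n})\setminus\{y\}$. Choose $f_n\in C_{V_n'}$ with $\varphi_{\alpha_n}(f_n)\ne0$. The unions of the $V_n'$ over even $n$ and over odd $n$ have disjoint closures, so one of these closures omits $y$. The $f_n$ of that parity glue to a function $f\in C_U$ vanishing off that closure. Then $f(y)=0$, and $N(f)$ contains the $\alpha_n$ of that parity.

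\smallskip
To finish, identify $\lambda$ with the tree of finite sequences in $\lambda$. Its branches are $\lambda^{\aleph_0}$ countably infinite sets with pairwise finite intersections. Distinct branches cannot have the same infinite intersection with $N(f)$. So $N(f)$ meets no branch in an infinite set if $\mu$ is finite, and at most $\mu^{\aleph_0}<\lambda$ branches otherwise. Claim 4 gives $\lambda^{\aleph_0}\le\kappa\cdot\lambda=\kappa$, a contradiction.
\end{proof}

We turn to constructions. Call a group {\it realizable} if it is isomorphic to $C(E,\Z)/G$ with $E$ and $G$ as in Lemma~\ref{realize}. Taking disjoint unions of spaces shows that a finite direct sum of realizable groups is realizable. Below we allow $m=0$, so that $\Z/m\Z$ may be $\Z$.

\begin{lem}\label{blocks}
Let $m\ge0$ be an integer.
\begin{itemize}
\item[(1)] If $\kappa$ is admissible, then $(\Z/m\Z)^{(\kappa)}$ is realizable. For $m=0$ one can arrange that $1\in G$.
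\item[(2)] If $q\ge1$ divides $m$ and $\lambda$ is any infinite cardinal, then the group $(\Z/q\Z)^{(\lambda)}\oplus(\Z/m\Z)^{(\nu)}$ is realizable for some $\nu\le\lambda^{\aleph_0}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\lambda$ be infinite, and let $E$ be the Gleason cover of $\{0,1\}^\lambda$. It has no isolated points. Its clopen sets correspond to the regular open subsets of $\{0,1\}^\lambda$, so by the countable chain condition there are at most $\lambda^{\aleph_0}$ of them. For $\alpha<\lambda$, choose $y_\alpha\in E$ above the point whose only nonzero coordinate is $\alpha$. Let $F$ be the closure of the set of all $y_\alpha$.

Each $y_\alpha$ is isolated in $F$. Hence $F$ is nowhere dense in $E$, and $F'=F\setminus\{y_\alpha:\alpha<\lambda\}$ is closed and nonempty. The rank of the free group $C(F,\Z)$ lies between $\lambda$ and $\lambda^{\aleph_0}$, and it is admissible by (2.5). So it equals $\lambda^{\aleph_0}$. Each $\ell$-subgroup $G$ defined below contains a positive constant and all functions vanishing on $F$. It is therefore cofinal and dense.

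(1) For finite $\kappa$ use Example~\ref{cyclic}, or $G=C(E,\Z)$ if $\kappa=0$. For infinite $\kappa$ take $\lambda=\kappa$. Let $G$ consist of the functions divisible by $m$ on $F$ if $m>0$, and of those constant on $F$ if $m=0$. The quotient is $C(F,\Z)/mC(F,\Z)$ in the first case. In the second it is isomorphic to the free group of functions in $C(F,\Z)$ vanishing at a given point.

(2) Restriction maps $C(F,\Z)$ onto the free group $C(F',\Z)$, with kernel $\Z^{(\lambda)}$. So $C(F,\Z)\cong\Z^{(\lambda)}\oplus C(F',\Z)$. If $m>0$, let $G$ consist of the functions divisible by $q$ on $F$ and by $m$ on $F'$. Its image in $C(F,\Z)$ is $q\Z^{(\lambda)}\oplus mC(F',\Z)$. If $m=0$, let $G$ consist of the functions divisible by $q$ on $F$ and constant on $F'$. Its image is $q\Z^{(\lambda)}\oplus q\Z\chi_{F'}$, and $\Z\chi_{F'}$ is a summand of $C(F',\Z)$. In both cases the quotient has the stated form.
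\end{proof}

\begin{thm}\label{jacobson}
For a reduced group $A$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $A\cong\Delta(R)$ for a B\'ezout almost Dedekind domain $R$ with $J(R)\ne0$.
\item[(2)] $A\cong\Delta(R)$ for a one-dimensional Pr\"ufer domain $R$ with $J(R)\ne0$.
\item[(3)] $A$ is the direct sum of a free group and a bounded group, and $\dim_{\mathbb F_p}p^kA/p^{k+1}A$ is admissible for every prime $p$ and every $k\ge0$.
\end{itemize}
\end{thm}

\begin{proof}
That (1) implies (2) is clear.

(2) $\Rightarrow$ (3) By Theorem~\ref{reduced}, $A\cong H/G$ and all points of $Y$ are finite. Let $0\ne a\in J(R)$. Since $R$ is one-dimensional, each nonzero ideal contains a power of $a$. So $Y$ is the support of the component of $aR$ in $H$. Thus $Y$ is Stonean and $H=C(Y,\Z)$. By Proposition~\ref{bounded}, $A$ is the direct sum of a free group and a bounded group. The set $G_k=\{h\in H:p^kh\in G\}$ is a cofinal $\ell$-subgroup of $H$, and multiplication by $p^k$ induces an isomorphism
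$$H/(G_k+pH)\cong p^kA/p^{k+1}A.$$
Now apply Proposition~\ref{cardinal} to $G_k$.

(3) $\Rightarrow$ (1) Write $A=\bigoplus_m(\Z/m\Z)^{(\kappa_m)}$, where $m$ runs through $0$ and finitely many prime powers. For a large prime $p$ we have $\kappa_0=\dim A/pA$, so $\kappa_0$ is admissible. The summands with $\kappa_m$ admissible are realizable by Lemma~\ref{blocks}(1).

Suppose $q=p^j$ and $\kappa_q$ is not admissible. The dimension of $p^{j-1}A/p^jA$ is the sum of the $\kappa_m$ with $q\mid m$, including $m=0$. It is infinite, so it equals one of these $\kappa_m$. That $\kappa_m$ is admissible, and hence $\kappa_m\ge\kappa_q^{\aleph_0}$. We may therefore replace the summand $(\Z/q\Z)^{(\kappa_q)}$ by the realizable group $(\Z/q\Z)^{(\kappa_q)}\oplus(\Z/m\Z)^{(\nu)}$ of Lemma~\ref{blocks}(2) without changing the isomorphism type of $A$. Doing this for each such $q$ shows that $A$ is realizable, and Lemma~\ref{realize} gives (1).
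\end{proof}

\begin{cor}\label{SP}
A group is isomorphic to $\Delta(R)$ for an SP-domain $R$ with $J(R)\ne0$ if and only if it is free of rank $\kappa$, where $\kappa$ is finite or $\kappa^{\aleph_0}=\kappa$.
\end{cor}

\begin{proof}
For such a domain, $\Delta(R)$ is free by \cite[Theorem 6.5]{Sp1}, and its rank is admissible by Theorem~\ref{jacobson}. The converse follows from Lemmas~\ref{blocks}(1) and~\ref{realize}.
\end{proof}

\begin{rem}
Every nonempty Boolean space is the maximal spectrum of an SP-domain with nonzero Jacobson radical; see \cite[Section 5]{HOR}. So Corollary~\ref{SP} also lists the cokernels of the maps $C(X,\Z)\to C(EX,\Z)$ for Boolean spaces $X$, which is the form of the question in \cite[Remark 5.7]{HOR}. Such a cokernel is finitely generated or has rank at least $\cc$. It is infinite cyclic when $X$ is obtained from $\beta\N$ by identifying two free ultrafilters.
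\end{rem}

\end{document}
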